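\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$}

\def\eps{\varepsilon}
\def\osc{\mathop{\rm osc}\nolimits}
\def\sgn{\mathop{\rm sgn}}

\begin{document}

\title{\bf On the arrest of a buoyant bubble \\ in a narrow tube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rise of a bubble in a closed vertical tube is studied for the
axisymmetric Stokes equations with surface tension, without the
lubrication approximation. Formal asymptotics of Bretherton and of
Lamstaes and Eggers predict that a long bubble comes to a halt if the
Bond number is small. This is proved here as an a priori bound that is
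uniform in time and applies to every bubble too large to fit into the
tube as a sphere. If the Bond number and the initial excess of surface
area are small, the center of mass stays near its initial position for
as long as the interface is a graph of bounded length with bounded
slope near the wall. If this is so for all time, the gap between the
bubble and the wall closes as $t\to\infty$. For steady motion the sharp
threshold is obtained. An inviscid bubble with a convex nose can rise
on a vanishingly thin film only if the Bond number satisfies
Bretherton's inflection condition, which numerically gives $0.842$.
\end{abstract}

\section{Introduction}

The slow motion of a drop or bubble through a viscous liquid is
governed by the two-phase Stokes equations
$$
\nabla\cdot(2\mu\nabla^s u)=\nabla p\,,\qquad \nabla\cdot u=0\,,
$$
coupled to a free interface that carries surface tension. Here $u$ is
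the velocity, $\nabla^s u$ its symmetric gradient, $p$ the pressure and
$\mu$ the viscosity. When the interface approaches a solid wall, the
liquid must pass through a film whose conductance is proportional to
the cube of its thickness. This film then sets the pace of the whole
motion.

We consider a bubble $G(t)$ with boundary $\Gamma(t)$ in a vertical
tube $\Omega=\{r<1\}$, written in cylindrical coordinates $(r,z)$. The
velocity is continuous, vanishes on the wall, and transports $\Gamma$.
The stress satisfies
\begin{equation}\label{eq:jump}
[\,2\mu\nabla^su-p\,]\,n=(H-Bz)\,n\quad\mbox{on }\Gamma\,,
\end{equation}
where $n$ is the outer normal, the bracket is the outer minus the inner
value, and $H$ is the sum of the principal curvatures. The units are
chosen so that the radius of the tube, the surface tension, and the
viscosity of the liquid equal one. The viscosity of the bubble is
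$m\ge0$, and the Bond number $B>0$ measures buoyancy against surface
tension. There is no net flux through the tube, so the bubble can rise
only if liquid flows down past it.

It has been known at least since Gibson~\cite{Gibson} that long bubbles
get stuck in narrow tubes. This is puzzling, because the tube is
straight and there is no energy barrier. Bretherton~\cite{Breth}
matched a static cap to a lubrication film and found that the matching
fails for $B<0.842$. Lamstaes and Eggers~\cite{LE} studied the unsteady
problem below this threshold by asymptotic and numerical methods. They
predicted that the film thins like $t^{-4/5}$ at its narrowest point
and that the speed decays like $t^{-2}$, so that the total rise is
finite. The draining film was measured by Dhaouadi and
Kolinski~\cite{DK}; see~\cite{Marcotte} for a recent account of the
problem. We know of no proof of either prediction.

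The obstacle is that the limiting state touches the wall. The stability
theory for two-phase flows concerns interfaces at a positive distance
from the boundary~\cite{PS}, and the justification of the lubrication
approximation in~\cite{GP} concerns films that stay positive on their
own scale. Here the film degenerates, and an estimate is needed that is
uniform in both its thickness and time. For lubrication models, thin
regions are usually controlled by the entropies of Bernis and
Friedman~\cite{BF}. Grandmont and Hillairet~\cite{GH} transferred such
an estimate to a fluid under an elastic beam by using test fields with
explicit stream functions. We borrow this type of test field, but our
argument uses only the dissipation of energy.

Throughout, a {\em solution} is a classical axisymmetric solution
without swirl, with $u(\cdot,t)\in H^1_0(\Omega)$, whose bubble is a
smooth bounded domain
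$$
G(t)=\{r<R(z,t)\}\,,\qquad 0\le R<1\,,
$$
with $R$ smooth where it is positive. If $m=0$, we extend $u$ into $G$
as a smooth, axisymmetric, divergence-free field. For every
divergence-free $v\in H^1_0(\Omega)$,
\begin{equation}\label{eq:weak}
\int_\Omega 2\mu\,\nabla^su:\nabla^sv=-\int_\Gamma (H-Bz)\,v\cdot n\,.
\end{equation}
Let $V$ be the volume of the bubble, which is conserved, and let $Z$ be
the height of its center of mass. Choosing $v=u$ gives
\begin{equation}\label{eq:dissipate}
\frac{d}{dt}\bigl(|\Gamma|-BVZ\bigr)=-D\,,\qquad
D=\int_\Omega 2\mu\,|\nabla^su|^2\,.
\end{equation}
The energy $|\Gamma|-BVZ$ is not bounded below, so this identity alone
does not bound $Z$. We call a bubble {\em $L$-regular} if
\begin{equation}\label{eq:regular}
|R_z|\le L\ \ \mbox{wherever }R\ge\tfrac12\,,\qquad
|\{z\mid R(z)>0\}|\le \frac V\pi+L\,.
\end{equation}
Here $L\ge3$ is arbitrary but fixed. No bound on the curvature and no
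lower bound on the film thickness is imposed.

We first show that Bretherton's condition is necessary for steady rise
on a thin film, see Theorem~\ref{thm:steady}. The proof is an energy
balance for the nose of the bubble. Our main result,
Theorem~\ref{thm:arrest}, concerns the evolution for $V>\frac{4\pi}3$.
If $B$ is small and the initial area is close to the least possible,
then an $L$-regular solution can rise only a short distance, however
long it exists.

The mechanism is that the film acts like dry friction. The curvature is
close to $2$ on the nose and close to $1$ along the film, so there is a
pressure difference of order one across the neck that joins them. A
neck of conductance $K$ therefore forces $D\ge cK$, while it carries a
flux of at most $C\sqrt{KD}$. Thus the flux is bounded by a multiple of
$D$, rather than of $\sqrt D$, and a weak buoyancy cannot pay for it.
The difficulty is that the neck moves and changes its scale. We follow
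it with a stopping time argument. The key estimate,
Lemma~\ref{lem:persist}, multiplies a bound on the size of a
deformation by a bound on its speed, in the manner of Modica and
Mortola~\cite{MM}. A bound on the weighted flux, as in
Lemma~\ref{lem:flux}, is also used in~\cite{Pin} to pin contact lines
for the thin film equation.

Our results fall short of the full conjecture in two ways.
Theorem~\ref{thm:arrest} requires $B$ to be small, not just below
$0.842$. It is also an a priori estimate: we do not prove that
solutions exist globally or that Eq.~(\ref{eq:regular}) persists. What
it shows is that the bubble cannot get away without first breaking one
of these conditions.

\section{Thin films and steady rise}

We start with two estimates that take the place of lubrication theory.
Let $h=1-R$ be the thickness of the liquid, and define
$\theta\in(-\frac\pi2,\frac\pi2)$ by $h_z=\tan\theta$. Then
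\begin{equation}\label{eq:H}
H=(\sin\theta)_z+\frac{\cos\theta}{R}\,,\qquad
H\,(R^2)_z=2\,(R\cos\theta)_z\,.
\end{equation}
A field $v=r^{-1}(\Phi_re_z-\Phi_ze_r)$ with stream function $\Phi$
satisfies
\begin{equation}\label{eq:normal}
v\cdot n\,dA=-2\pi\,\partial_z\bigl[\Phi(R(z),z)\bigr]\,dz
\quad\mbox{on }\Gamma\,.
\end{equation}
Let $\Psi$ be the stream function of $u$ that vanishes on the axis.
Since $u\in L^2$, it also vanishes on the wall. The upward flux of
liquid at height $z$ is $\pi q$, where $q=-2\Psi(R(z),z)$, and
Eq.~(\ref{eq:normal}) gives
\begin{equation}\label{eq:mass}
(R^2)_t=q_z\,.
\end{equation}
In this section, $C$ depends only on $L$ and $m$.

\begin{lemma}[Flux through the film.]\label{lem:flux}
For an $L$-regular bubble,
$$
\int_{\{h<\frac12\}}\left\{\frac{q^2}{h^3}+
\int_R^1\Bigl(\frac{|u|^2}{h^2}+\frac{\Psi^2}{h^4}\Bigr)dr\right\}dz
\le CD\,.
$$
For the corresponding integral over an interval
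$J\subset\{h<\frac12\}$, it suffices that $|R_z|\le L$ within distance
$\max_Jh$ of $J$.
\end{lemma}

\begin{proof}
The function $\tilde h=\min\{h,\frac12\}$ is $L$-Lipschitz. If
$\lambda=h(z_0)<\frac12$, the planar domain
$$
Q=\Bigl\{|z-z_0|<\frac{\lambda}{4L}\,,\ 0<1-r<\tilde h(z)\Bigr\}
$$
lies in the liquid. It is star-shaped with respect to the disk $Q'$ of
radius $\frac{\lambda}{8L}$ centered at $z=z_0$, $1-r=\frac\lambda4$.
For such a domain, Korn's inequality
$\|\nabla u\|_{L^2(Q)}\le C(\|\nabla^su\|_{L^2(Q)}+\|\nabla u\|_{L^2(Q')})$
holds with a constant that depends only on the ratio of the
diameters~\cite{KO}. We apply it to the planar field $(u_r,u_z)$, whose
symmetric gradient is a block of the three-dimensional one.

The disk $Q'$ lies in the rectangle $Q\cap\{1-r<\frac34\lambda\}$, and
$u$ vanishes on one side of this rectangle. By Korn's inequality there,
the last term is also bounded by $C\|\nabla^su\|_{L^2(Q)}$. Summing over
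a cover with bounded overlap, we obtain
$\int_{\{h<1/2\}}\int_R^1|\partial_ru|^2\,dr\,dz\le CD$. Since $u$ and
$\Psi$ vanish on the wall, $|u|^2\le h\int_R^1|\partial_ru|^2dr$ and
$\Psi^2\le h^3\int_R^1|\partial_ru|^2dr$ for $R\le r\le1$. The claim
follows.
\end{proof}

\bigskip
In lubrication theory the dissipation is a multiple of
$\int h^3(H_z-B)^2$. The next lemma recovers this expression as a lower
bound, up to an error term that accounts for short waves.

\begin{lemma}[Pressure in the film.]\label{lem:pressure}
For an $L$-regular bubble, there are functions $P$ and $e$ on
$\{h<\frac12\}$ such that
\begin{equation}\label{eq:P}
H=P+e_z\,,\qquad
\int_{\{h<\frac12\}} h^3(P_z-B)^2+\frac{e^2}{h}\;dz\le CD\,.
\end{equation}
Set $\kappa=P-R^{-1}\cos\theta$. There is a function $g$ with
\begin{equation}\label{eq:g}
|h_z-g|\le C|e|\,,\qquad g_z=\omega\kappa\,,\qquad 1\le\omega(z)\le C\,.
\end{equation}
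\end{lemma}

\begin{proof}
If $h(z)<\frac12$, the distance from the point $(1,z)$ of the wall to
$G$ lies between $h(z)/(1+L)$ and $h(z)$. The regularized
distance~\cite[Chapter VI, Theorem 2]{Stein} provides a smooth function
$d(z)$ with $C_1^{-1}\le h/d\le C_1$, $|d'|\le C$ and $|d''|\le C/h$.
Choose $\chi\in C_c^\infty(0,\infty)$ equal to one on $[C_1^{-1},C_1]$,
and a smooth function $\chi_0(r)$ that equals one for $r\ge\frac12$ and
vanishes for $r\le\frac14$. For $\phi\in C_c^\infty(\{h<\frac12\})$,
let $v$ have the stream function
$$
\Phi=\phi(z)\,\chi\Bigl(\frac{1-r}{d(z)}\Bigr)\chi_0(r)\,.
$$
Then $\Phi=\phi$ on $\Gamma$, and
$$
\|\nabla v\|_2^2\le C\int \frac{\phi^2}{h^3}+\frac{\phi'^2}{h}+h\phi''^2\,dz\,.
$$
The middle term is controlled by the other two, because
$\int h^{-1}\phi'^2=\int h^{-2}h_z\phi\phi'-h^{-1}\phi\phi''$ and
$|h_z|\le L$. By Eqs.~(\ref{eq:weak}) and~(\ref{eq:normal}),
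$$
\Bigl|\int (H-Bz)\phi'\,dz\Bigr|^2\le
CD\int \frac{\phi^2}{h^3}+h\phi''^2\,dz\,.
$$
The Riesz representation theorem gives $f$ and $e$ with
$(H-Bz)_z=f+e_{zz}$ and $\int h^3f^2+h^{-1}e^2\le CD$. This is
Eq.~(\ref{eq:P}), with $P=H-e_z$.

By Eq.~(\ref{eq:H}), $(\sin\theta-e)_z=\kappa$. Choose a $C^1$ function
$F$ on the line with $1\le F'\le C$ such that
$F(\sin\vartheta)=\tan\vartheta$ for $|\vartheta|\le\arctan L$. Then
$g=F(\sin\theta-e)$ satisfies Eq.~(\ref{eq:g}).
\end{proof}

\bigskip
We turn to steadily rising bubbles, for which $R=R(z-Ut)$ with $U>0$.
Call $B$ {\em critical} if there is a smooth convex cap of revolution
with $H=H_0+Bz$, for some constant $H_0$, that reaches the wall with
\begin{equation}\label{eq:critical}
R=1\,,\qquad R_z=R_{zz}=0\,.
\end{equation}
This is Bretherton's inflection condition. Let $B_*$ be the infimum of
the critical Bond numbers. Numerical integration of the ordinary
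differential equation for the cap gives $B_*\approx0.842$~\cite{Breth};
we use only the definition.

\begin{theorem}[Bretherton's criterion.]\label{thm:steady}
Let $m=0$. Consider a sequence of steadily rising bubbles $G_j$ with
bounded volumes, speeds $U_j$, and Bond numbers $B_j\to B$. Suppose that
the noses $G_j\cap\{z>0\}$ are convex, and that $R_j(0)\to1$ and
$R_j(\ell)\to1$ for some $\ell>0$. Then $U_j\to0$, and $B$ is critical.
In particular, $B\ge B_*$.
\end{theorem}

\begin{proof}
The noses have bounded length, since they are convex, have bounded
volume, and have a base of radius close to one. Along a subsequence,
they converge to a convex body with profile $R^*$. There is a
$z_0\ge\ell$ such that $R^*=1$ on $(0,z_0)$ and $R^*<1$ for $z>z_0$.
Fix a compact interval $J\subset(0,z_0)$. By concavity, $h_j$ and
$\theta_j$ tend to zero uniformly near $J$. We drop the index $j$ where
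this causes no confusion.

For steady motion, $D=BVU$ and $q=-UR^2$. Lemma~\ref{lem:flux} gives
$U^2\int_JR^4h^{-3}\le CBVU$. Hence $U_j\to0$ and $D_j\to0$.

Let $\phi(z)$ be a smooth nondecreasing function that vanishes below
$J$ and equals one above $J$. We test Eq.~(\ref{eq:weak}) with the field
$v$ whose stream function is $\phi\Psi$. On $\Gamma$ this stream
function equals $\frac12U\phi R^2$. By Eqs.~(\ref{eq:H})
and~(\ref{eq:normal}), the right hand side of Eq.~(\ref{eq:weak}) is
$\pi U$ times
\begin{multline*}
\int (H-Bz)(\phi R^2)_z\,dz\\
=B\int\phi R^2\,dz+\int\phi'R\,(2\tan\theta\sin\theta-\cos\theta)\,dz
-\int\phi''R^2\sin\theta\,dz\,.
\end{multline*}
This converges to $B\int\phi\,(R^*)^2dz-1$. In the liquid,
$\nabla^sv-\phi\nabla^su$ vanishes for $z\notin J$, and is bounded by a
multiple of $|u|+|\Psi|$ for $z\in J$. By Lemma~\ref{lem:flux}, the left
hand side of Eq.~(\ref{eq:weak}) is at least
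$-C_\phi D\max_Jh=-o(U)$. Dividing by $U$, passing to the limit, and
then shrinking $J$ to $z_0$, we find that
\begin{equation}\label{eq:buoyancy}
B\int_{z_0}^\infty (R^*)^2\,dz\ge1\,.
\end{equation}
In particular, the cap $z>z_0$ is not empty.

Near any point of its boundary with $z>z_0$, the surfaces $\Gamma_j$
are, in suitable coordinates $(x',x_3)$, graphs of uniformly Lipschitz
concave functions. Their gradients converge almost everywhere. If
$\psi(x')$ is a test function with mean zero, write
$\psi=\nabla'\cdot w$ with $w$ compactly supported. Use
$v=\chi(x_3)\psi e_3-\chi'(x_3)w$ in Eq.~(\ref{eq:weak}), where $\chi$
is a cutoff that equals one near the graphs. Since $D_j\to0$, the
limiting graph is a Lipschitz weak solution of $H=H_0+Bz$, and hence is
smooth. The constant $H_0$ is the same on the whole cap, which is
connected. The top of the cap is not flat, because $H$ is nonnegative
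and strictly increasing with $z$.

On the limiting cap, Eq.~(\ref{eq:H}) yields
$(R^2H-2R\cos\theta)_z=BR^2$. Let $\theta_0$ be the angle at which it
meets the wall. Integrating from $z_0$ to the tip and using
Eq.~(\ref{eq:buoyancy}), we get $H(z_0)\le2\cos\theta_0-1$. On the other
hand, convexity gives $(\sin\theta)_z\ge0$, and so
$H(z_0)\ge\cos\theta_0$. It follows that $\theta_0=0$ and $H(z_0)=1$,
which is Eq.~(\ref{eq:critical}).
\end{proof}

\section{Arrest of the bubble}

In this section we fix $V>\frac{4\pi}3$, $m\ge0$ and $L\ge3$. All
bubbles are $L$-regular and have volume $V$, and $B\le1$. Constants
depend only on $V$, $m$ and $L$, and $X\asymp Y$ means that
$C^{-1}Y\le X\le CY$.

The {\em capsule} of volume $V$ consists of a piece of the tube of
length $\ell_0=\frac V\pi-\frac43$ and two unit hemispheres. Denote its
profile, centered at $z=0$, by $R_0$. Its area is $2V+\frac{4\pi}3$, and
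we define the {\em excess area} of a bubble by
$$
E=|\Gamma|-2V-\frac{4\pi}{3}\,.
$$

\begin{lemma}[Stability of the capsule.]\label{lem:capsule}
We have $E\ge0$. As $E\to0$, the difference $R^3-R_0^3(\cdot-Z)$ tends
to zero in $W^{1,1}(\mathbb R)$, uniformly over all $L$-regular bubbles.
\end{lemma}

\begin{proof}
Let $\rho=R(z_0)=\max R$, and consider the unit vector field
$$
\xi=\rho^{-1}\bigl(re_r+\sgn(z-z_0)\sqrt{\rho^2-r^2}\,e_z\bigr)\,.
$$
Since $n\,dA=2\pi R\,(e_r-R_ze_z)\,dz$, its flux through $\Gamma$ is
$f(\rho)=2V/\rho+\frac{4\pi}3\rho^2$. Therefore
$$
E=f(\rho)-f(1)+\frac12\int_\Gamma|n-\xi|^2\,.
$$
The function $f$ is strictly decreasing on $(0,1]$, because
$V>\frac{4\pi}3$. Thus $E\ge0$. Along any sequence with $Z=0$ and
$E\to0$, we have $\rho\to1$ and
$$
\int\Bigl|R^2R_z+\sgn(z-z_0)R\sqrt{\rho^2-R^2}\Bigr|\,dz
=\frac{\rho}{2\pi}\int_\Gamma|n\times\xi|\ \to\ 0\,.
$$
The supports lie in a fixed interval by Eq.~(\ref{eq:regular}). Hence a
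subsequence of $R^3$ converges uniformly, and then also in $W^{1,1}$.
The limit solves $R^2R_z=-\sgn(z-z_0)R\sqrt{1-R^2}$ with $R(z_0)=1$. It
is monotone on either side of $z_0$, and is an arc of a unit circle
where $0<R<1$. By the volume and the center of mass, it equals $R_0$.
\end{proof}

\bigskip
Let $\zeta=Z+\frac12\ell_0$ be the height at which the upper hemisphere
begins. By the lemma, as $E\to0$,
\begin{equation}\label{eq:close}
h(z)=1-\sqrt{1-(z-\zeta)_+^2}+o(1)\le\tfrac14
\quad\mbox{on }[\zeta-\ell_0,\zeta+\tfrac12]\,.
\end{equation}
To keep track of the liquid that passes the nose, we use
\begin{equation}\label{eq:N}
N(y,t)=y+\int_y^\infty R^2\,dz\,,\qquad 0\le N_y\le2h\,,\qquad N_t=-q\,.
\end{equation}
Comparison with the capsule shows that
\begin{equation}\label{eq:N-zeta}
N(y)=\zeta+\tfrac23+o(1)\quad\mbox{as }E+h(y)\to0\,.
\end{equation}
It follows that, for any solution,
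\begin{equation}\label{eq:short}
|\zeta(t)-\zeta(s)|\to0\quad\mbox{as}\quad
\sup_{[s,t]}E+\int_s^t\sqrt D\,d\tau\to0\,.
\end{equation}
Indeed, average $N$ over the middle third of
$[\zeta(s)-\ell_0,\zeta(s)]$. As long as $\zeta$ has moved by less than
$\frac13\ell_0$, this average equals $\zeta+\frac23+o(1)$, and its time
derivative is at most $C\sqrt D$ in absolute value by
Lemma~\ref{lem:flux}.

We will compare the film below the nose with a parabola. A monic
quadratic polynomial $b$ is {\em admissible at $y$} if $b(y)>0$ and
$b'(y)\ge2\sqrt{b(y)}$. Since $b'^2-4b$ is constant, it is then
admissible at every $z\ge y$. Set
$$
K=b^2b'\,,\qquad M=\frac{b^2}{b'}\,.
$$
These are the conductance and the mass of a piece of film of thickness
$b$ and length $b/b'$. With $\sigma=2b/b'^2\in(0,\frac12]$, we have
$K'/K=(2+\sigma)b'/b$ and $M'/M=(2-\sigma)b'/b$. Hence both are
increasing, and for $y\le x\le z$,
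\begin{equation}\label{eq:KM}
\frac{K(z)}{K(x)}\le\Bigl(\frac{M(z)}{M(x)}\Bigr)^{\frac53}\,,\qquad
\int_x^zb\le M(z)\,,\qquad M\le K^{\frac35}\,.
\end{equation}
Furthermore, $\int_z^\infty b^{-3}\le\frac1{2K(z)}$, and $b$ grows by a
factor of at most $3$ over a distance $b/b'\le\frac12\sqrt b$. It
follows that
\begin{equation}\label{eq:resist}
\int_z^{z+\frac1{16}}b^{-3}\ \asymp\ \int_z^\infty b^{-3}\ \asymp\
\frac1{K(z)}\qquad\mbox{if }b(z)\le C\,.
\end{equation}
The next lemma finds a neck whose conductance is comparable to the
dissipation.

\begin{lemma}[Location of the neck.]\label{lem:neck}
There are positive constants $\eps_0$, $D_0$ and $A$ with the following
property. If $B+E\le\eps_0$ and $D\le D_0$, then there are a point
$y\le\zeta+\frac14$ and a parabola $b$, admissible at $y$, such that
$$
A^{-1}b\le h\le\min\{Ab,\tfrac14\}\ \ \mbox{on }[y,\zeta+\tfrac12]\,,
\qquad A^{-1}D\le K(y)\le AD\,.
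$$
\end{lemma}

\begin{proof}
For a small constant $\eta_0$, consider the interval
$$
J=\Bigl\{z\in[\zeta-\ell_0,\zeta+\tfrac12]\ \Big|\
D\int_z^{\zeta+\frac12}h^{-3}\le\eta_0\Bigr\}\,.
$$
We choose first $\eta_0$, and then $D_0$ and $\eps_0$. By
Eq.~(\ref{eq:close}), $J$ contains $W=[\zeta+\frac18,\zeta+\frac12]$.
Let $\phi\ge0$ be a fixed bump function of integral one, translated
into $W$. By Lemma~\ref{lem:pressure} and Eq.~(\ref{eq:H}),
$$
\int P\phi=\int\Bigl(\frac{\cos\theta}{R}\,\phi-\sin\theta\,\phi'+e\phi'\Bigr)
=2+o(1)+O(\sqrt D)\,,
$$
where we have used Lemma~\ref{lem:capsule} and that $H=2$ on the unit
sphere. By Eq.~(\ref{eq:P}) and the Cauchy--Schwarz inequality,
$\osc_JP\le C\sqrt{\eta_0}+CB$. We can therefore arrange that
$|P-2|\le\frac13$ on $J$. Since $R\ge\frac34$ there,
$\frac13\le\kappa\le\frac73$, and so
\begin{equation}\label{eq:convex}
\tfrac13\le g_z\le C\quad\mbox{on }J\,.
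\end{equation}
On any interval $J'\subset J$ we have, for small $\eta_0$,
\begin{equation}\label{eq:error}
\int_{J'}|h_z-g|\le C\Bigl(D\int_{J'}h\Bigr)^{\frac12}
\le C\Bigl(D\int_{J'}h^{-3}\Bigr)^{\frac12}\max_{J'}h^2
\le\frac1{10}\max_{J'}h\,.
\end{equation}
Applying this to $[\zeta+\frac18,\zeta+\frac14]$ and using
Eq.~(\ref{eq:close}), we see that $g(\zeta+\frac14)>0$.

Let $y$ be the zero of $g$ in $J$ if there is one, and the lower
endpoint of $J$ otherwise. Then $y\le\zeta+\frac14$. The function
$\bar h(z)=h(y)+\int_y^zg$ increases as $z$ moves away from $y$ in $J$.
By Eq.~(\ref{eq:error}), the maximum of $h$ between $y$ and $z$ is at
most $\frac{10}9\bar h(z)$, and hence $|h-\bar h|\le\frac19\bar h$. Set
$$
b(z)=h(y)+\bigl(g(y)+2\sqrt{h(y)}\,\bigr)(z-y)+(z-y)^2\,.
$$
This parabola is admissible at $y$, and Eq.~(\ref{eq:convex}) gives
\begin{equation}\label{eq:two-sides}
h(z)\asymp b(y+|z-y|)\ge(z-y)^2\quad\mbox{on }J\,.
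\end{equation}
One of the points $\zeta$ and $\zeta-\ell_0$ has distance at least
$\frac12\ell_0$ from $y$, while $h=o(1)$ at both. For small $\eps_0$,
they cannot both lie in $J$. The definition of $J$ then implies that
$D\int_Jh^{-3}=\eta_0$. By Eqs.~(\ref{eq:two-sides})
and~(\ref{eq:resist}), $\int_Jh^{-3}\asymp1/K(y)$, which completes the
proof.
\end{proof}

\bigskip
For the parabola of Lemma~\ref{lem:neck}, the bound $b\le A$ on
$[y,\zeta+\frac12]$ implies that $b'\le C$ there. Together with
Eq.~(\ref{eq:close}), this gives
\begin{equation}\label{eq:top}
K\le C\,,\quad b^2\le CM\quad\mbox{on }[y,\zeta+\tfrac12]\,,\qquad
K(\zeta+\tfrac14)\asymp M(\zeta+\tfrac14)\asymp1\,.
\end{equation}

The neck describes the film at a single instant, and $D$ may fluctuate
wildly in time. We show next that a piece of film keeps its thickness
until an amount of energy comparable to its mass has been dissipated,
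or a comparable amount of liquid could have flowed through it. Nothing
is assumed about the thickness outside this piece.

\begin{lemma}[Persistence of the film.]\label{lem:persist}
For every $A'\ge1$ there is a $\gamma>0$ with the following property.
Let $I$ be a closed interval of length $\ell$, and let
$\ell^2\le\lambda\le A'\ell$. Suppose that a solution satisfies
$\lambda/A'\le h(\cdot,s)\le\min\{A'\lambda,\frac14\}$ on $I$, and that
\begin{equation}\label{eq:budget}
\int_s^t\bigl(D+\sqrt{kD}\,\bigr)\,d\tau\le\gamma\lambda\ell\,,
\qquad\mbox{where }k=\frac{\lambda^3}{\ell}\,.
\end{equation}
Then $\frac12h(\cdot,s)\le h(\cdot,\tau)\le\frac32h(\cdot,s)$ on $I$ for
all $\tau\in[s,t]$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A'$. Note that $\ell\le A'$. By
continuity, we may assume that the conclusion holds on $[s,t]$, and need
only show that then $|h(\cdot,t)-h(\cdot,s)|\le\lambda/(4A')$ on $I$.

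We first bound $\kappa$ at a fixed time. By Lemma~\ref{lem:pressure},
$$
\|e\|_{L^2(I)}\le C\sqrt{\lambda D}\,,\qquad
\osc_I\kappa\le C\bigl(1+\sqrt{D/k}\,\bigr)\,.
$$
Suppose that $\sup_I|\kappa|>2\osc_I\kappa$. Then $g_z$ has one sign,
and $|g_z|\ge\frac12\sup_I|\kappa|$. The integrals of $g$ over the two
halves of $I$ thus differ by at least $\frac18\ell^2\sup_I|\kappa|$. By
Eq.~(\ref{eq:g}), each of them is bounded by
$C\lambda+C\sqrt{\lambda\ell D}=C\lambda+C\lambda^2\sqrt{D/k}$. Since
$\ell^2\le\lambda\le A'\ell$, we obtain in either case that
$$
\sup_I|\kappa|\le C\Lambda\,,\qquad
\Lambda=\frac{\lambda}{\ell^2}+\sqrt{D/k}\ \ge1\,.
$$
Let $a=1-R^2$, so that $a_z=2Rh_z$ and $a_t=-q_z$. Truncating $g$ to
$[-L,L]$ and multiplying by $2R$, we obtain a decomposition
\begin{equation}\label{eq:split}
a_z=\tilde g+\tilde e\,,\qquad |\tilde g_z|\le C\Lambda\,,\qquad
\|\tilde e\|_{L^2(I)}\le C\sqrt{\lambda D}\,.
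\end{equation}

Fix a point $z$ in the lower half of $I$; the upper half is treated by
reflection. Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$ and
$\int x\varphi=0$. For $0<w\le\frac\ell2$, set
$$
a_w(\tau)=\int_0^1a(z+wx,\tau)\,\varphi(x)\,dx\,,\qquad d_w=a_{w/2}-a_w\,.
$$
These averages involve only values in $I$. The function
$2\varphi(2x)-\varphi(x)$ is the derivative of a function
$\Sigma\in C_c^\infty(0,1)$ with mean zero, and
$d_w=-w\int a_z(z+wx)\Sigma(x)\,dx$. By Eq.~(\ref{eq:split}) and
Lemma~\ref{lem:flux},
\begin{equation}\label{eq:size-speed}
|d_w|\le C\bigl(\Lambda w^2+\sqrt{w\lambda D}\,\bigr)\,,\qquad
|\dot a_w|+|\dot d_w|\le Cw^{-\frac32}\sqrt{\lambda^3D}\,.
\end{equation}
Multiplying the two bounds gives
$$
\Bigl|\frac{d}{d\tau}\bigl(d_w|d_w|\bigr)\Bigr|\le
C\Bigl(\frac w\ell\Bigr)^{\frac12}
\Bigl(\frac\lambda\ell\sqrt{kD}+\ell D\Bigr)+C\,\frac{\lambda^2}{w}\,D\,.
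$$
We integrate in time, and use Eq.~(\ref{eq:budget}), the inequality
$\ell\le\lambda/\ell$, and the elementary bound
$|X-Y|^2\le2\bigl|X|X|-Y|Y|\bigr|$. The result is
\begin{equation}\label{eq:scale}
|d_w(t)-d_w(s)|\le C\sqrt\gamma\,\lambda
\left\{\Bigl(\frac w\ell\Bigr)^{\frac14}+
\Bigl(\frac\lambda w\Bigr)^{\frac12}\right\}.
\end{equation}
At the largest scale, Eqs.~(\ref{eq:size-speed}) and~(\ref{eq:budget})
give $|a_{\ell/2}(t)-a_{\ell/2}(s)|\le C\gamma\lambda$.

Given $\nu>0$, let $w_*$ be the first of the scales
$\frac\ell2,\frac\ell4,\dots$ that does not exceed $\nu\lambda$. Since
$|a_z|\le2L$, we have $|a(z)-a_{w_*}|\le C\nu\lambda$ at all times.
Summing Eq.~(\ref{eq:scale}) over the scales larger than $w_*$, we
arrive at
$$
|a(z,t)-a(z,s)|\le
C\lambda\bigl\{\nu+\gamma+\sqrt\gamma\,(1+\nu^{-\frac12})\bigr\}\,.
$$
The left hand side dominates $|h(z,t)-h(z,s)|$, because $R\ge\frac12$.
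It remains to choose first $\nu$ and then $\gamma$ small.
\end{proof}

\bigskip
We can now follow the neck in time. The resulting bound is linear in
the dissipated energy and does not involve the length of the time
interval.

\begin{lemma}[Friction inequality.]\label{lem:friction}
There is an $\eps_1>0$ with the following property. Suppose that a
solution satisfies $B+E\le\eps_1$ on $[s,t]$, that
$\int_s^tD\le\eps_1$, and that $D(s)\le D_0$. Then there are points $y$
and $x$ such that
\begin{equation}\label{eq:friction}
h(y,s)^2+h(x,t)^2+|N(x,t)-N(y,s)|\le
C\Bigl(D(s)^{\frac35}+\int_s^tD\,d\tau\Bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
We will choose small constants $\eta$, $\beta$ and $\eps_1\le\eps_0$, in
this order. Until the last paragraph of the proof, $C$ does not depend
on them.

{\em The stopping time.} Let $y$ and $b$ be given by
Lemma~\ref{lem:neck} at time $s$. Write $\zeta=\zeta(s)$ and
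$\Delta(\tau)=\int_s^\tau D$. Define a continuous nondecreasing function
$x(\tau)\ge y$ by
$$
M(x(\tau))=\max\bigl\{M(y),\,\Delta(\tau)/\beta\bigr\}\,.
$$
By Eq.~(\ref{eq:top}), $x(\tau)\le\zeta+\frac14$ if $\eps_1$ is small.
Let $s'$ be the first time at which
\begin{equation}\label{eq:stop}
D(\tau)\le\eta\,K(x(\tau))\,,
\end{equation}
and set $s'=t$ if there is no such time. If $\eta<1/A$, then $s'>s$.
Write $x=x(s')$. For $z\ge x$ we have $\Delta(s')\le\beta M(z)$. Since
Eq.~(\ref{eq:stop}) fails before $s'$, Eq.~(\ref{eq:KM}) yields
\begin{equation}\label{eq:action}
\begin{aligned}
\int_s^{s'}\sqrt{K(z)D}\,d\tau
&\le\frac1{\sqrt\eta}\int_s^{s'}
\Bigl(\frac{K(z)}{K(x(\tau))}\Bigr)^{\frac12}D\,d\tau\\
&\le\frac1{\sqrt\eta}\int_s^{s'}
\Bigl(\frac{\beta M(z)}{\Delta}\Bigr)^{\frac56}\dot\Delta\,d\tau
\ \le\ \frac{6\beta}{\sqrt\eta}\,M(z)\,.
\end{aligned}
\end{equation}

{\em The film up to the stopping time.} For $z\in[x,\zeta+\frac38]$, set
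$\lambda=b(z)$ and $\ell=b(z)/(8\sqrt A\,b'(z))\le\frac1{16}$. The
interval $[z,z+\ell]$ satisfies the assumptions of
Lemma~\ref{lem:persist} with a constant $A'$ independent of $z$, and
$\lambda\ell\asymp M(z)$, $\lambda^3/\ell\asymp K(z)$. If
$\beta/\sqrt\eta$ is small, Eq.~(\ref{eq:action}) implies
Eq.~(\ref{eq:budget}). Therefore
\begin{equation}\label{eq:old}
\frac{b}{2A}\le h(\cdot,\tau)\le2Ab\quad\mbox{on }[x,\zeta+\tfrac38]\,,
\qquad s\le\tau\le s'\,.
\end{equation}
Taking $z=\zeta+\frac14$ in Eq.~(\ref{eq:action}), and using
Eqs.~(\ref{eq:top}) and~(\ref{eq:short}), we can also ensure that
$|\zeta(s')-\zeta|\le\frac1{100}$.

Consider the interval $[x,x+\ell]$ that belongs to $z=x$. By
Eq.~(\ref{eq:N}), Lemma~\ref{lem:flux} and Eq.~(\ref{eq:action}), the
average of $N$ over this interval changes between $s$ and $s'$ by at
most $C\int\sqrt{K(x)D}\le CM(x)$. At both times, the oscillation of $N$
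on the interval is at most $CM(x)$. By Eq.~(\ref{eq:KM}), so is
$N(x,s)-N(y,s)$. Thus
\begin{equation}\label{eq:step1}
|N(x,s')-N(y,s)|\le CM(x)\,.
\end{equation}

{\em Passing to a thinner neck.} Suppose that $s'<t$. Then
$D(s')\le\eta K(x)\le D_0$ for small $\eta$. Lemma~\ref{lem:neck} at
time $s'$ gives a point $\hat y$ and a parabola $\hat b$, with
associated functions $\hat K$ and $\hat M$, such that
\begin{equation}\label{eq:new}
\hat K(\hat y)\le A\eta\,K(x)\,.
\end{equation}
Let $z=\max\{x,\hat y\}\le\zeta+\frac14+\frac1{100}$. On
$[z,z+\frac1{16}]$, both $b$ and $\hat b$ are comparable to
$h(\cdot,s')$. By Eq.~(\ref{eq:resist}), $\hat K(z)\asymp K(z)$. Since
$M=b^4/K$, also $\hat M(z)\asymp M(z)$.

If $\hat y>x$, it would follow that $\hat K(\hat y)\ge K(x)/C$, which
contradicts Eq.~(\ref{eq:new}) for small $\eta$. Hence $\hat y\le x=z$.
By Eqs.~(\ref{eq:KM}) and~(\ref{eq:new}),
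\begin{equation}\label{eq:half}
\hat M(\hat y)\le\hat M(x)
\Bigl(\frac{\hat K(\hat y)}{\hat K(x)}\Bigr)^{\frac35}
\le C\eta^{\frac35}M(x)\le\tfrac12M(x)\,,
\end{equation}
where the last step fixes $\eta$. Moreover,
$|N(x,s')-N(\hat y,s')|\le C\hat M(x)\le CM(x)$. Combined with
Eq.~(\ref{eq:step1}), this gives
\begin{equation}\label{eq:step2}
|N(\hat y,s')-N(y,s)|\le CM(x)\,.
\end{equation}

{\em Iteration.} We restart the construction at time $s'$ with $\hat y$
and $\hat b$, and continue until we reach $t$. In the $i$-th step, let
$M_i$ and $\bar M_i$ be the values of $M(y)$ and $M(x)$, and let
$\Delta_i$ be the dissipated energy. Then
$\bar M_i\le M_i+\Delta_i/\beta$, and $M_{i+1}\le\frac12\bar M_i$ by
Eq.~(\ref{eq:half}). Since $M_0\le(AD(s))^{3/5}$ by Eq.~(\ref{eq:KM}),
\begin{equation}\label{eq:sum}
\sum_i\bar M_i\le2\,(AD(s))^{\frac35}+\frac2\beta\int_s^tD\,d\tau\,.
\end{equation}
The film thickness of a classical solution has a positive minimum over
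$[s,t]$. By Eq.~(\ref{eq:top}), the $M_i$ are bounded away from zero, so
the number of steps is finite. We add Eq.~(\ref{eq:step2}) for all steps
but the last, and Eq.~(\ref{eq:step1}) for the last. With $y$ from the
first step and $x$ from the last, this bounds the third term in
Eq.~(\ref{eq:friction}). The other two terms are bounded by
Lemma~\ref{lem:neck} and Eqs.~(\ref{eq:old}), (\ref{eq:top})
and~(\ref{eq:sum}).
\end{proof}

\bigskip
Combining the friction inequality with the energy identity gives the
main result.

\begin{theorem}[Arrest of the bubble.]\label{thm:arrest}
Fix $V>\frac{4\pi}3$, $m\ge0$ and $L\ge3$. For every $\delta>0$ there is
an $\eps>0$ with the following property. Consider a solution of volume
$V$ on $[0,T)$, where $T\le\infty$, that is $L$-regular at all times and
satisfies $B+E(0)\le\eps$. Then
\begin{itemize}
\item the bubble is arrested,
$$
|Z(t)-Z(0)|\le\delta\qquad\mbox{for all }t<T\,;
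$$
\item the total dissipation is finite, and the film drains,
$$
\int_0^T\Bigl(\min_zh(z,t)\Bigr)^{\frac52}dt\le
C\int_0^TD\,dt\le C(1+V)\,\eps\,;
$$
\item if $T=\infty$, then $\min_zh(z,t)\to0$ as $t\to\infty$.
\end{itemize}
The constants $\eps$ and $C$ depend neither on $T$ nor on the initial
thickness of the film.
\end{theorem}

\begin{proof}
We may assume that $\delta<1$. Suppose that $|Z-Z(0)|\le1$ on $[0,t]$.
By Eq.~(\ref{eq:dissipate}),
\begin{equation}\label{eq:small}
E(\tau)+\int_0^\tau D=E(0)+BV\bigl(Z(\tau)-Z(0)\bigr)\le(1+V)\,\eps
\end{equation}
for $\tau\le t$, and both terms on the left are nonnegative.

Let $D_1\le D_0$ be a small constant. Let $s$ be the first time in
$[0,t]$ at which $D\le D_1$, with $s=t$ if there is none. If $s<t$ and
$\eps$ is small, Lemma~\ref{lem:friction} applies on $[s,t]$, and the
right hand side of Eq.~(\ref{eq:friction}) is at most
$C(D_1^{3/5}+\eps)$. By Eq.~(\ref{eq:N-zeta}), we can fix $D_1$ so that
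$|Z(t)-Z(s)|\le\frac\delta2$ for all sufficiently small $\eps$.

Before time $s$ we have $\sqrt D\le D/\sqrt{D_1}$, and so
$\int_0^s\sqrt D\le(1+V)\eps/\sqrt{D_1}$. By Eq.~(\ref{eq:short}),
$|Z(s)-Z(0)|\le\frac\delta2$ for small $\eps$. Hence
$|Z(t)-Z(0)|\le\delta<1$. By continuity, this bound and
Eq.~(\ref{eq:small}) hold on all of $[0,T)$, which proves the first
claim.

At times when $D\le D_0$, Lemma~\ref{lem:neck} gives
$h(y)^{5/2}\le Cb(y)^{5/2}\le CK(y)\le CD$. At all other times,
$(\min h)^{5/2}\le1\le D/D_0$. The second claim now follows from
Eq.~(\ref{eq:small}).

If $T=\infty$, then $D$ is integrable on $(0,\infty)$. There are
therefore arbitrarily large times $s$ for which
$D(s)^{3/5}+\int_s^\infty D$ is as small as we wish. By
Lemma~\ref{lem:friction}, a multiple of this quantity bounds
$(\min h(\cdot,t))^2$ for all $t>s$. This proves the third claim.
\end{proof}

\bigskip
The exponents in Theorem~\ref{thm:arrest} fit the asymptotics of
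Lamstaes and Eggers. A parabolic neck of thickness $t^{-4/5}$ has
conductance $t^{-2}$, which is the speed they predict. We have not
proved these rates.

We expect the arrest to persist for all $B<B_*$, for initial data near
the static shape. The proof above compares the friction in the neck with
the buoyancy of the entire bubble, whereas Eq.~(\ref{eq:buoyancy})
indicates that only the buoyancy of the nose matters. To reach the sharp
threshold, one would need a version of the local energy balance in the
proof of Theorem~\ref{thm:steady} for unsteady motion, where liquid can
move back and forth across the support of the cutoff.

\end{document}
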